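\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Constraint satisfaction with a global modular constraint}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\comP}{\mathsf P}
\newcommand{\comNP}{\mathsf{NP}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\MCSP}{ModCSP}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\maketitle

\begin{abstract}
The problem $\MCSP(\Gamma,G)$ asks whether a constraint satisfaction instance over a finite language $\Gamma$ has a solution of prescribed weight in a finite Abelian group $G$. Brakensiek, Gopi and Guruswami analysed it on the Boolean domain, using randomization and leaving one family of moduli open. In this paper we treat arbitrary finite domains. If $|G|$ is a prime power, we show that the problem is in $\comP$ or $\comNP$-complete for every $\Gamma$. If $|G|$ has at least three prime divisors and $\Gamma$ contains the constants, then, under the Exponential Time Hypothesis, it is in $\comP$ exactly if the polymorphisms of $\Gamma$ generate a congruence join-semidistributive variety. We also solve the open Boolean case by a deterministic polynomial-time algorithm.
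\end{abstract}

\section{Introduction}

Many combinatorial problems consist of a large number of local conditions and a single condition on the solution as a whole (think of a cut with sides of equal size, or a codeword of given weight). The local part is well understood: by Bulatov \cite{Bul} and Zhuk \cite{Zhuk}, the constraint satisfaction problem $\CSP(\Gamma)$ of a finite language $\Gamma$ is in $\comP$ or $\comNP$-complete. A global condition, however, is usually not preserved by the polymorphisms on which their algorithms rely.

How much tractability survives depends on the condition. Prescribing how often each value occurs makes most languages hard, as the classification of Bulatov and Marx shows \cite{BM}. Congruence conditions are milder. For instance, N\"agele, Sudakov and Zenklusen \cite{NSZ} minimize submodular functions in polynomial time over all sets whose size is prescribed modulo a fixed prime power.

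In this paper we study \emph{CSPs with a global modular constraint}, which were introduced by Brakensiek, Gopi and Guruswami \cite{BGG}. Here every pair of a variable and a value has a weight in a fixed finite Abelian group $G$, and the task $\MCSP(\Gamma,G)$ is to find a solution of given total weight. The basic example is the Hamming weight modulo $M$.

For the Boolean domain, the following was shown in \cite{BGG}. The problem is tractable for 2-SAT and every modulus. For Horn-SAT it is tractable if $M$ is a prime power, and otherwise not, assuming the Exponential Time Hypothesis (ETH). For linear equations over $\F_2$, it is intractable under ETH if $M$ has two odd prime divisors, and has a \emph{randomized} polynomial-time algorithm if $M=2^\ell p^s$ with $\ell\le 2$. The case $\ell\ge3$ was left open, with a quasi-polynomial upper bound. For prime powers, this gives a dichotomy between $\mathsf{RP}$ and $\comNP$-complete. The algorithms are tailored to the three Boolean cases, and to our knowledge no classification is known on any larger domain.

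Our first contribution is a dichotomy for prime powers on all finite domains. In Theorem~\ref{thm:primepower} we show that $\MCSP(\Gamma,G)$ is then in $\comP$ or $\comNP$-complete, and give an explicit criterion. In particular, if $\Gamma$ contains the constants, the global constraint never destroys tractability.

Our second contribution concerns the other moduli. In Theorem~\ref{thm:SD} we give a polynomial-time algorithm for \emph{every} $G$, provided that the polymorphisms of $\Gamma$ satisfy the identities for congruence join-semidistributivity. This covers all languages with a near-unanimity polymorphism. By Theorem~\ref{thm:main}, under ETH no other language with constants is tractable once $|G|$ has three prime divisors. Finally, Theorem~\ref{thm:linear} solves linear equations over $\F_r$ deterministically whenever $|G|$ has at most one prime divisor besides $r$. This settles the case left open in \cite{BGG} and removes the randomness from the others. For exactly two prime divisors, our classification is complete for Boolean languages with constants, but not for larger domains.

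Our method for prime powers has a parallel in Kompatscher's work on the subpower membership problem \cite{Kom}. Using Mayr's difference clonoids, he splits a subpower into a part that is already known and a \emph{difference} with values in an affine algebra, and controls both by the compact representations of Bulatov and Dalmau \cite{BD}. We apply a similar splitting to the linear span of a solution set, which is a Mal'tsev algebra even if $\Gamma$ has no Mal'tsev polymorphism. Like \cite{Kom}, we also decompose functions between coprime groups into few simple pieces. Borrowed ideas are credited where they are used.

After the preliminaries in Section~\ref{sec:prelim}, we treat prime powers in Section~\ref{sec:diff}, join-semidistributive languages in Section~\ref{sec:SD}, and linear equations in Section~\ref{sec:linear}. Section~\ref{sec:hard} contains the lower bounds and the resulting classification. Section~\ref{sec:disc} lists open questions.

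\section{Preliminaries}\label{sec:prelim}

For background on the algebraic approach to CSPs we refer to \cite{BKW}. Tuples are written in bold, and $\bx(i)$ is the $i$-th entry of $\bx$.

\subsection{Constraint languages and polymorphisms}

A \emph{constraint language} $\Gamma$ is a finite set of relations on a finite set $A$. It \emph{contains the constants} if $\{a\}\in\Gamma$ for all $a\in A$. An instance of $\CSP(\Gamma)$ has variables $1,\dots,n$ and constraints $\rho(u_1,\dots,u_k)$ with $\rho\in\Gamma$; its solutions are tuples in $A^n$. For a finite Abelian group $G$ we consider the following problem.

\medskip
\noindent $\MCSP(\Gamma,G)$\\
\textsc{Input:} An instance of $\CSP(\Gamma)$, weights $g_1,\dots,g_n\colon A\to G$, and $\gamma\in G$.\\
\textsc{Question:} Is there a solution $\bx$ such that $\Phi(\bx):=\sum_{u=1}^n g_u(\bx(u))$ equals $\gamma$?
\medskip

We can identify two variables by adding their weights, and introduce auxiliary variables of weight $0$. Hence primitive positive definitions can be used in reductions. Recall that every nonempty relation that is invariant under all polymorphisms of $\Gamma$ has such a definition \cite{BKW}. The unary polymorphisms form the monoid $\End(\Gamma)$ of \emph{endomorphisms}.

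An operation $w$ is \emph{idempotent} if $w(x,\dots,x)=x$. It is a \emph{weak near-unanimity operation} (WNU) if it has arity at least $2$ and $w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y)$.

\begin{theorem}[\cite{Bul,Zhuk}]\label{thm:CSP}
If $\Gamma$ has a WNU polymorphism, then $\CSP(\Gamma)\in\comP$. Otherwise $\CSP(\Gamma)$ is $\comNP$-complete.
\end{theorem}

If the WNU is idempotent, we may add the constants, and so also \emph{find} solutions with prescribed entries. The same holds if every variable has its own domain $A_u\subseteq A$ and its own idempotent WNU $w_u$ of a fixed arity, and the constraints have bounded arity and are preserved by these operations. Indeed, only finitely many algebras $(A_u;w_u)$ can occur, and we can lift all constraints to their direct product.

\subsection{Join-semidistributivity}

An \emph{SD-chain} is a sequence of idempotent ternary operations $d_0,\dots,d_\ell$ with $d_0(x,y,z)=x$ and $d_\ell(x,y,z)=z$, such that for every $i<\ell$
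\begin{itemize}
\item either $d_i(x,y,y)=d_{i+1}(x,y,y)$ holds,
\item or both $d_i(x,x,y)=d_{i+1}(x,x,y)$ and $d_i(x,y,x)=d_{i+1}(x,y,x)$ hold.
\end{itemize}
Up to reversing the chain and the order of the variables, these are the identities of \cite[Theorem~9.11]{HM}. They characterize the locally finite varieties that omit the types $\mathbf 1,\mathbf 2,\mathbf 5$, or equivalently, whose finite members have join-semidistributive congruence lattices. We say that $\Gamma$ \emph{has an SD-chain} if its polymorphisms contain one. Then $\Gamma$ also has an idempotent WNU polymorphism \cite{MM}. For the converse direction we need the following consequence of results of Szendrei and Valeriote.

\begin{theorem}[\cite{HM,Sze,Val}, see also \cite{LT}]\label{thm:factor}
Let $\Gamma$ contain the constants and have no SD-chain. Then its polymorphism algebra has a subalgebra with a quotient $\mathbf S$ of one of the following kinds:
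\begin{bracketenumerate}
\item $S=\{0,1\}$, and the relation $x\wedge y=z$ is invariant under $\mathbf S$;
\item $S=\F_r^t$ for a prime $r$ and $t\ge1$, and the relation $x+y=z$ is invariant under $\mathbf S$.
\end{bracketenumerate}
\end{theorem}

\subsection{Signatures and sums in $p$-groups}

The \emph{signature} $\Sig(R)$ of $R\subseteq B^N$ consists of the triples $(i,a,b)$ for which some $\bx,\by\in R$ agree below $i$ and satisfy $\bx(i)=a$, $\by(i)=b$. We call $\bx,\by$ \emph{witnesses} of the triple \cite{BD}. We write $R_{j,a}=\{\bx\in R\mid \bx(j)=a\}$.

The following standard fact turns the global constraint into a polynomial of bounded degree.

\begin{lemma}\label{lem:degree}
Let $|G|$ be a power of the prime $p$. The indicator function $A^n\to\F_p$ of the condition $\Phi(\bx)=\gamma$ is a sum of functions that each depend on fewer than $|G|$ variables.
\end{lemma}

\begin{proof}
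The augmentation ideal of the group algebra $\F_p[G]$ is nilpotent and has dimension $|G|-1$, so its $|G|$-th power is zero. Writing $[g]$ for the basis element of $g\in G$, we get
\[[\Phi(\bx)]=\prod_u\bigl(1+([g_u(\bx(u))]-1)\bigr)=\sum_{|S|<|G|}\ \prod_{u\in S}\bigl([g_u(\bx(u))]-1\bigr).\]
Now take the coefficient of $[\gamma]$.
\end{proof}

\section{Differences and prime power moduli}\label{sec:diff}

By Lemma~\ref{lem:degree}, we need to test whether a polynomial of bounded degree over $\F_p$ vanishes on all solutions. This is a version, in positive characteristic, of the ideal membership problem of \cite{Mas,BR}. We solve it by computing the linear span of the solutions.

Throughout this section, $w$ is an idempotent $m$-ary WNU on a finite set $B$. We first show that signatures control affine differences, even without a Mal'tsev operation.

\begin{lemma}\label{lem:forks}
Let $S\subseteq B^N$ be invariant under $w$, and let $H\subseteq S$ with $\Sig(H)=\Sig(S)$. Let $L$ be an Abelian group with an endomorphism $\lambda$, and let $\delta\colon S\to L$ satisfy
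\begin{equation}\label{eq:affine}
\delta(w(\bx_1,\dots,\bx_m))=\lambda\bigl(\delta(\bx_1)+\dots+\delta(\bx_m)\bigr).
\end{equation}
If $\delta$ vanishes on $H$, then it vanishes on $S$.
\end{lemma}

\begin{proof}
By idempotence, $\delta(\bx)=m\lambda(\delta(\bx))$ for all $\bx\in S$. We show by downward induction on $i$ that $\delta(\bx)=\delta(\by)$ whenever $\bx,\by\in S$ agree on the first $i$ coordinates. This is trivial for $i=N$, and for $i=0$ it proves the lemma.

Assume the claim for $i$, and let $\bx,\by$ agree below $i$. Pick witnesses $\bx',\by'\in H$ of $(i,\bx(i),\by(i))$. The tuples $w(\bx,\by',\by',\dots,\by')$ and $w(\by,\bx',\by',\dots,\by')$ agree below $i$, and by the WNU identities also at $i$. So $\delta$ takes the same value on them. By \eqref{eq:affine} this means $\lambda(\delta(\bx))=\lambda(\delta(\by))$, and multiplying by $m$ gives $\delta(\bx)=\delta(\by)$.
\end{proof}

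Let $V$ be the $\F_p$-vector space with basis $\{[b]\mid b\in B\}$. We extend $w$ multilinearly to $V$, and let it act coordinatewise on $V^N$. For $\bx\in B^N$ put $[\bx]=([\bx(1)],\dots,[\bx(N)])$, so that $w([\bx_1],\dots,[\bx_m])=[w(\bx_1,\dots,\bx_m)]$.

\begin{lemma}\label{lem:span}
Let $R\subseteq B^N$ be invariant under $w$, and let $H\subseteq R$ satisfy $\Sig(H_{j,a})=\Sig(R_{j,a})$ for all $j,a$. Let $W$ be the span of $\{[\bx]\mid\bx\in R\}$, and let $W_0$ be the smallest subspace that contains $\{[\bx]\mid \bx\in H\}$ and is closed under $w$. Then $W_0=W$.
\end{lemma}

\begin{proof}
By multilinearity $W$ is closed under $w$, so $W_0\subseteq W$. By assumption $H$ and $R$ have the same projections to any one or two coordinates, hence so have $W_0$ and $W$. We show by induction on $j$ that $W_0$ and $W$ have the same projection to the first $j$ coordinates. Let $j\ge2$, and assume this for $j-1$.

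Let $V_j$ be the common projection to coordinate $j$. An \emph{ideal} is a subspace of $V_j$ that contains $w(v_1,\dots,v_m)$ whenever all $v_i$ lie in $V_j$ and one of them lies in the subspace. For ideals $I',I''$, let $I'\cdot I''$ be the ideal generated by the elements $w(v_1,\dots,v_m)$ with all arguments in $V_j$, one in $I'$, and another one in $I''$. Consider the ideals
\[I=\{\bv(j)\mid \bv\in W,\ \bv(i)=0\text{ for } i<j\},\qquad I_t=\{\bv(j)\mid \bv\in W_0,\ \bv(i)=0\text{ for } i\le t\},\]
where $1\le t<j$. Clearly $I_{j-1}\subseteq I$. By the induction hypothesis, it suffices to prove equality.

Put $I^1=I$ and $I^{t+1}=I^t\cdot I$. We first claim that $I^t\subseteq I_t$ for $t<j$. As the binary projections agree, for every $i<j$ each element of $I$ is the $j$-th entry of a vector in $W_0$ that vanishes at $i$. This gives the case $t=1$. For a generator of $I^{t+1}$, lift the argument from $I^t$ to a vector of $W_0$ that vanishes at $1,\dots,t$. Lift the argument from $I$ to one that vanishes at $t+1$, and lift the others arbitrarily. Applying $w$ yields a vector of $W_0$ that vanishes at $1,\dots,t+1$. This proves the claim.

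Next let $J=I_{j-1}+I\cdot I$. For $\bv\in W$, pick $\bv'\in W_0$ that agrees with $\bv$ below $j$, and define the \emph{difference}
\[\delta(\bv)=\bv(j)-\bv'(j)+J\ \in I/J.\]
The map $\delta$ is well defined, linear and surjective, and it vanishes on $W_0$. Fix $a$ with $R_{j,a}\ne\emptyset$, and let $\lambda(v)=w(v,[a],\dots,[a])$. By the WNU identities and linearity, the position of $v$ does not matter here. Moreover $\lambda$ induces an endomorphism of $I/J$.

Let $\bx_1,\dots,\bx_m\in R_{j,a}$. Pick $\bv_i'\in W_0$ that agrees with $[\bx_i]$ below $j$, and write $\bv_i'(j)=[a]-\varepsilon_i$ with $\varepsilon_i\in I$. Then $w(\bv_1',\dots,\bv_m')\in W_0$ agrees with $[w(\bx_1,\dots,\bx_m)]$ below $j$. By multilinearity, its $j$-th entry is $[a]-\sum_i\lambda(\varepsilon_i)$ modulo $I\cdot I$. Thus $\bx\mapsto\delta([\bx])$ satisfies \eqref{eq:affine} on $R_{j,a}$, and it vanishes there by Lemma~\ref{lem:forks}.

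Since $a$ was arbitrary, $\delta=0$, that is, $I=I_{j-1}+I\cdot I$. Substituting this equation into itself gives $I=I_{j-1}+I^t$ for all $t$. For $t=j-1$, the claim above yields $I=I_{j-1}$.
\end{proof}

\begin{lemma}\label{lem:idempotent}
If $\Gamma$ has an idempotent WNU polymorphism and $|G|$ is a power of a prime $p$, then $\MCSP(\Gamma,G)\in\comP$.
\end{lemma}

\begin{proof}
Let $k=|G|$, $B=A^k$ and $N=n^k$. Encode every solution by the list of its restrictions to all $k$-tuples of variables. This gives a relation $R\subseteq B^N$ that is invariant under the WNU $w$, acting coordinatewise on $B$. By Lemma~\ref{lem:degree}, the indicator of the global constraint is a linear function of $[\bx]$, for $\bx\in R$. It is therefore enough to find elements of $R$ whose vectors span $W$, and to check whether one of them has weight $\gamma$.

Witnesses for a triple in $\Sig(R_{j,a})$ are the solutions of two copies of the instance, in which some variables are identified and some are fixed to constants. So by Theorem~\ref{thm:CSP} we can compute a set $H$ as in Lemma~\ref{lem:span} in polynomial time. As long as some $\bx_1,\dots,\bx_m\in H$ give a vector $[w(\bx_1,\dots,\bx_m)]$ outside the current span, we add $w(\bx_1,\dots,\bx_m)$ to $H$. This happens at most $N|B|$ times. By multilinearity the final span is closed under $w$, so it equals $W$ by Lemma~\ref{lem:span}.
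\end{proof}

Without constants, the answer also depends on which endomorphisms the weights can tell apart. Let us call $e\in\End(\Gamma)$ \emph{tractable} if $\Gamma$ has a WNU polymorphism $w$ with $w(a,\dots,a)=a$ for all $a\in e(A)$.

\begin{theorem}\label{thm:primepower}
Let $\Gamma$ be a constraint language and $G$ an Abelian group of prime power order. Suppose that for all maps $h_a\colon A\to G$, $a\in A$, there is a tractable $e\in\End(\Gamma)$ with
\[\sum_{a\in A}h_a(e(a))=\sum_{a\in A}h_a(a).\]
Then $\MCSP(\Gamma,G)\in\comP$. Otherwise $\MCSP(\Gamma,G)$ is $\comNP$-complete. In particular, if $\Gamma$ contains the constants, the tractable case occurs exactly if $\Gamma$ has a WNU polymorphism.
\end{theorem}

\begin{proof}
Suppose that the condition holds, and let $\bx$ be a solution of weight $\gamma$. Taking $h_a=\sum_{u\colon\bx(u)=a}g_u$, we obtain a tractable $e$ such that the solution $e(\bx)$ has weight $\gamma$ as well. Let $w$ witness that $e$ is tractable, and put $f(x)=w(x,\dots,x)$. Choose $k\ge1$ with $f^{2k}=f^k$, and let $C=f^k(A)\supseteq e(A)$. Then $f^{2k-1}\circ w$ is an idempotent WNU polymorphism of the restriction of $\Gamma$ to $C$. So it suffices to run Lemma~\ref{lem:idempotent} on one such set $C$ for every tractable $e$.

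Now let the condition fail for $(h_a)_{a\in A}$, and put $\gamma=\sum_a h_a(a)$. The set $F$ of all $t\in\End(\Gamma)$ with $\sum_ah_a(t(a))=\gamma$ contains the identity, but no tractable endomorphism. Choose $t\in F$ such that $\End(\Gamma)\circ t$ is minimal under inclusion. The expansion $\Gamma'$ of $\Gamma$ by the constants from $t(A)$ has no WNU polymorphism, so $\CSP(\Gamma')$ is $\comNP$-complete.

Consider an instance of $\CSP(\Gamma')$; we may assume that no variable is fixed to two different constants. Add variables $y_a$ for $a\in A$, and the constraints $\rho(y_{a_1},\dots,y_{a_k})$ for all $\rho\in\Gamma$ and $(a_1,\dots,a_k)\in\rho$. Replace each variable that is fixed to a constant $b$ by $y_b$, and require $\sum_ah_a(y_{t(a)})=\gamma$. A solution of the original instance extends by $y_a=a$. Conversely, in a solution of the new instance, $a\mapsto y_a$ is an endomorphism $e$ with $e\circ t\in F$. By minimality, $e'\circ e\circ t=t$ for some $e'\in\End(\Gamma)$. Applying $e'$ gives a solution with $y_b=b$ for all $b\in t(A)$, which solves the original instance.
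\end{proof}

\section{Retractions and arbitrary moduli}\label{sec:SD}

In this section we show that an SD-chain gives tractability for every $G$. The algorithm for 2-SAT in \cite{BGG} branches on a literal that can be flipped without affecting any other. We construct a general substitute for such a literal.

\subsection{An operation derived from an SD-chain}

\begin{lemma}\label{lem:term}
Let $\mathcal C$ be a clone of idempotent operations on a finite set with at least two elements, and let $\mathcal C$ contain an SD-chain. Then there is $d\in\mathcal C$ with $d(x,x,y)=d(x,y,x)=x$, such that $s(x,y):=d(x,y,y)$ is not the first projection and satisfies $s(x,s(x,y))=s(x,y)$.
\end{lemma}

\begin{proof}
The binary operations of $\mathcal C$ form a finite monoid $F$ under $(gh)(x,y)=g(x,h(x,y))$. Its identity is the second projection, and its zero $0$ is the first projection. Choose $s\ne0$ with $ss=s$ such that the monoid $N=sFs$ is as small as possible, and write $1$ for its identity $s$. If $t=tt\in N\setminus\{1\}$, then $tFt\subsetneq N$, so $t=0$. Hence every element of $N$ is a unit or nilpotent.

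The non-units form an ideal $J$ of $N$, and $J$ is nilpotent, being a finite semigroup of nilpotent elements. Let $a$ be a longest nonzero product of elements of $J$ (possibly the empty product $1$). Then $g\in N$ is a unit if and only if $ga\neq0$.

Every ternary $D\in\mathcal C$ \emph{induces} a binary operation $*$ on $N$ by
\[(g*h)(x,y)=s\bigl(x,D(x,g(x,y),h(x,y))\bigr).\]
The induced operations contain the projections, and are closed under composition and under left multiplication by elements of $N$. They satisfy $(g*h)k=gk*hk$ for $k\in N$. In particular, $g*0=(1*0)g$, $0*g=(0*1)g$ and $g*g=(1*1)g$. Call $(1*0,\,0*1,\,1*1)$ the \emph{profile} of $*$. It suffices to find an induced operation with profile $(0,0,1)$, since then $d(x,y,z)=s(x,D(x,s(x,y),s(x,z)))$ is as required.

The last entry of the profile is $0$ for $d_0$, and $1$ for $d_\ell$. So two consecutive members of the chain induce operations $\circ$ and $*$ such that $\nu=1\circ1$ lies in $J$ and $\mu=1*1$ is a unit. These two members differ on $(x,y,y)$, so they satisfy the other two identities. Thus the profiles are $(\alpha,\beta,\nu)$ and $(\alpha,\beta,\mu)$ for some $\alpha,\beta\in N$.

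If $\alpha$ is a unit, replace $*$ by $(g*h)\circ(g\circ h)$. This operation has profile $(\nu\alpha,\nu\beta,\mu\circ\nu)$, and $\mu\circ\nu$ is a unit because $(\mu\circ\nu)a=\mu a\circ0=\alpha\mu a\ne0$. If only $\beta$ is a unit, use $(g\circ h)\circ(g*h)$ in the same way. After a left multiplication by a unit, we thus have in all cases an operation $*$ with a profile $(\alpha,\beta,1)$, where $\alpha,\beta\in J$.

The $k$-fold iterate $(\cdots((g*h)*h)\cdots)*h$ has a profile $(\alpha^k,\beta',1)$. Here $\beta'a=0$, since $0*a=\beta a=0$. So for large $k$ we obtain an operation $\diamond$ with profile $(0,\beta',1)$ and $\beta'\in J$. The $k$-fold iterate $g\diamond(\cdots(g\diamond(g\diamond h))\cdots)$ has profile $(0,\beta'^k,1)$, which is $(0,0,1)$ for large $k$.
\end{proof}

\subsection{Restrictions of an instance}

Fix a language $\Gamma$ with an SD-chain, an idempotent $m$-ary WNU polymorphism, and an instance of $\CSP(\Gamma)$. A \emph{restriction} is a family of nonempty lists $A_u\subseteq A$, one for each variable. Its \emph{solutions} are the solutions in $\prod_uA_u$. An \emph{operation} of the restriction is a family $t=(t_u)_u$ of maps $t_u\colon A_u^k\to A_u$ that preserves $\rho\cap(A_{u_1}\times\dots\times A_{u_l})$ for every constraint $\rho(u_1,\dots,u_l)$. These operations are closed under composition and map solutions to solutions. Every solution defines a constant unary operation.

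We call a restriction \emph{admissible} if every list entry occurs in some solution, its operations contain an SD-chain, and it is given together with an idempotent $m$-ary WNU operation. Two constructions preserve admissibility.
\begin{itemize}
\item \emph{Pinning} $u$ to $a\in A_u$ replaces each $A_v$ by the set of values $\bx(v)$ of solutions with $\bx(u)=a$. The new lists are invariant under all idempotent operations.
\item \emph{Retracting} by a unary operation $e$ with $e\circ e=e$ replaces each $A_v$ by $e_v(A_v)$. Replacing operations $t$ by $e\circ t$ preserves SD-chains and idempotent WNUs.
\end{itemize}
Pinning takes polynomial time by the remark after Theorem~\ref{thm:CSP}. We can also search for unary operations $f$ with prescribed values in polynomial time. Indeed, they are the solutions of an instance with one variable $f_u(a)$ over $A_u$ for each $u$ and $a\in A_u$, whose constraints are preserved by the WNU. Retracting instances in this way goes back to Mar\'oti \cite{Mar}.

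\begin{lemma}\label{lem:retraction}
Given an admissible restriction in which some list has more than one element, we can compute in polynomial time a unary operation $e=e\circ e\ne\id$ with the following property: whenever $e_u(a)\ne a$, pinning $u$ to $a$ strictly shrinks every list $A_v$ with $e_v\ne\id$.
\end{lemma}

\begin{proof}
We regard the lists as disjoint, and unary operations as maps on their union. For distinct $b,b'$ from the same list, let $M(b,b')$ be the set of unary operations $f$ with $f(b)=f(b')=b'$. It is closed under composition, and it contains the constant operation of every solution in which $b'$ occurs.

Apply Lemma~\ref{lem:term} to the idempotent operations of the restriction, acting on $\prod_uA_u$, to obtain $d$ and $s$. Call $(b,b')$ \emph{good} if $b\neq b'$ and $s(b,b')=b'$. Good pairs exist, since $s(b,c)\ne b$ for some $b,c$, and then $(b,s(b,c))$ is good.

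Let $(b,b')$ be good and $f_1,f_2\in M(b,b')$. Then $d(\id,f_1,f_2)$ lies in $M(b,b')$, and it fixes every point that is fixed by $f_1$ or by $f_2$. So among the sets of fixed points of members of $M(b,b')$ there is a greatest one, which we call $E(b,b')$. Looking at constant operations, we see:
\begin{equation}\label{eq:inside}
\text{if $b'$ occurs in a solution, then all entries of that solution lie in $E(b,b')$.}
\end{equation}

Choose a good pair for which $E=E(b,b')$ is maximal. Let $f_0\in M(b,b')$ fix $E$, and put $f=s(\id,f_0)$. Then $f\in M(b,b')$ fixes $E$, and $s(a,f(a))=f(a)$ for all $a$. All powers of $f$ lie in $M(b,b')$, so all periodic points of $f$ lie in $E$.

Therefore every list $A_v\not\subseteq E$ contains some $c\notin E$ with $c':=f(c)\in E$. The pair $(c,c')$ is good, and $f\in M(c,c')$. Hence $E(c,c')\supseteq E$, and equality holds by maximality. By \eqref{eq:inside}, no solution contains both $c'$ and a point $a\notin E$. So pinning to such a point $a$ removes $c'$ from $A_v$. It follows that every $e=e\circ e\in M(b,b')$ whose set of fixed points is $E$ has the required property.

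The algorithm does not need to know $d$. For every pair $(b,b')$, it prescribes fixed points greedily to find a member of $M(b,b')$ with a maximal set of fixed points. It takes the $|A|!$-th power $e$ of this member, which satisfies $e=e\circ e$, and tests the property by pinning. For the pair chosen above, the fixed points of $e$ are exactly $E$, so the test succeeds.
\end{proof}

The last ingredient is a Ramsey argument of a kind that is familiar from lower bounds for modular circuits, see e.g.\ \cite{BST}.

\begin{theorem}\label{thm:SD}
If $\Gamma$ has an SD-chain, then $\MCSP(\Gamma,G)\in\comP$ for every finite Abelian group~$G$.
\end{theorem}

\begin{proof}
We may assume that the instance has a solution. We define an ordered tree of admissible restrictions. At the root, $A_u$ is the set of values that solutions take at $u$. A node is a leaf if all its lists are singletons. At any other node we compute $e$ by Lemma~\ref{lem:retraction}. The leftmost child, or \emph{main child}, arises by retracting by $e$. In addition there is one \emph{side child} for each pair $(u,a)$ with $e_u(a)\ne a$, which arises by pinning $u$ to $a$.

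Every solution of a node is a solution of one of its children, and so appears at a leaf below that node. The depth of the tree and the number of side children of a node are at most $n|A|$.

Let $k=|G|\cdot|A|!$. By Ramsey's theorem there is a constant $D$ with the following property: if the subsets of $\{1,\dots,D\}$ of size less than $|A|$ are coloured by $G$, then there is a $k$-element set within which the colour of a subset depends only on its size. The algorithm visits the $n^{O(D)}$ nodes that are reached with fewer than $D$ steps to side children, and checks the weights of the leaves among them.

Suppose that there is a solution of weight $\gamma$, and let $\bx$ be the solution at the leftmost leaf of this weight. We claim that this leaf is visited. Otherwise, its path takes side steps at nodes $\nu_1,\dots,\nu_D$, listed from the root downwards. Let $e^1,\dots,e^D$ be their retractions. For $T=\{j_1<\dots<j_l\}\subseteq\{1,\dots,D\}$ put
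\[\bx_T=e^{j_1}(e^{j_2}(\cdots e^{j_l}(\bx)\cdots)).\]
This is well defined, since a solution of a node is a solution of all its ancestors. For $T\ne\emptyset$, the tuple $\bx_T$ is a solution of the main child of $\nu_{j_1}$. So it appears at a leaf further to the left, and thus $\Phi(\bx_T)\ne\gamma$.

If $e^j_u\ne\id$, then the list of $u$ shrinks at the side step from $\nu_j$, by Lemma~\ref{lem:retraction}. For each $u$ this happens for fewer than $|A|$ indices $j$, and $\bx_T(u)$ depends only on which of these indices lie in $T$. By M\"obius inversion, there are $c_S\in G$ such that
\[\Phi(\bx_T)=\gamma+\sum_{S\subseteq T,\ 0<|S|<|A|}c_S .\]
Choose $T$ of size $k$ such that $c_S=c_{|S|}$ depends only on $|S|$ for $S\subseteq T$. Then $\Phi(\bx_T)=\gamma+\sum_{0<i<|A|}\binom ki c_i$. But $\binom ki=\frac ki\binom{k-1}{i-1}$ is divisible by $|G|$. So $\Phi(\bx_T)=\gamma$, a contradiction.
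\end{proof}

\section{Linear equations and coprime moduli}\label{sec:linear}

We next turn to linear equations over $\F_r$, for a prime $r$. If $|G|=r^\alpha q^\beta$, the global constraint splits into a polynomial of bounded degree over $\F_r$ and a short sum of characters in characteristic $q$. Related systems arise from equations over finite groups, for which randomized algorithms are given in \cite{IKKW}. We construct an explicit set of test points.

Let $K$ be a field that contains a primitive $r$-th root of unity $\zeta$. Every function $\F_r^n\to K$ is a unique linear combination of the characters $\bx\mapsto\zeta^{\bc\cdot\bx}$. We call it \emph{$\sigma$-sparse} if at most $\sigma$ characters occur. A set $U\subseteq\F_r^n$ is \emph{$\tau$-separating} if $\mathbf 0\in U$ and any $\tau$ or fewer distinct characters are linearly independent on $U$. The next construction is that of \cite{AGHP}.

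\begin{lemma}\label{lem:separating}
A $\tau$-separating subset of $\F_r^n$ can be computed in time polynomial in $n$ and $\tau$.
\end{lemma}

\begin{proof}
Let $E$ be an extension field of $\F_r$ with $n\tau^2<|E|\le rn\tau^2$, and let $U$ consist of the tuples $(\Tr(\beta\alpha^i))_{0\le i<n}$ for $\alpha,\beta\in E$. Read $\bc\in\F_r^n$ as a polynomial $c$ of degree less than $n$. For fixed $\alpha$, the character of $\bc$ becomes the character $\beta\mapsto\zeta^{\Tr(\beta c(\alpha))}$ of $E$. Any $\tau$ distinct polynomials take pairwise distinct values at some $\alpha\in E$. For this $\alpha$ we obtain distinct, and hence linearly independent, characters of $E$.
\end{proof}

We write $kU$ for the sum of $k$ copies of $U$. Taking such sums to handle higher degree is inspired by Viola's generator \cite{Vio}. The proof is different, since $K$ may have positive characteristic.

\begin{lemma}\label{lem:hitting}
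Let $g\colon\F_r^n\to K$ be $\sigma$-sparse, $\sigma\ge1$, and let $h$ be a polynomial over $\F_r$ of degree at most $\Delta$. Let $U$ be $\tau$-separating for some $\tau\ge2\sigma^{2^\Delta}$. If $g$ and $h$ are both nonzero at some point, then they are both nonzero at some point of $(\Delta+1)U$.
\end{lemma}

\begin{proof}
We use induction on $\Delta$. The case $\Delta=0$ holds since $g\neq 0$ cannot vanish on $U$. Let $\Delta\ge1$, and suppose that $h(\bx)=0$ for all $\bx\in(\Delta+1)U$ with $g(\bx)\ne0$. We show that this holds for all $\bx\in\F_r^n$.

For $\by,\bz\in U$, the function $g(\bx+\by)g(\bx+\bz)$ is $\sigma^2$-sparse in $\bx$, and the difference $h(\bx+\by)-h(\bx+\bz)$ has degree less than $\Delta$. They are never both nonzero on $\Delta U$. By induction, they are never both nonzero at all. So for every $\bx$, the polynomial $h$ is constant on those points of $\bx+U$ at which $g$ is nonzero.

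Put $\tilde g=g\cdot\zeta^h$. Then every row of the matrix $(\tilde g(\bx+\by))_{\bx\in\F_r^n,\,\by\in U}$ is a multiple of the corresponding row of $(g(\bx+\by))_{\bx,\by}$. Hence its rank is at most $\sigma$. On the other hand, write $\tilde g(\bx+\by)=\sum_\chi c_\chi\chi(\bx)\chi(\by)$. Since the characters are linearly independent on $\F_r^n$, the rank is the dimension of the span of the restrictions $\chi|_U$ with $c_\chi\ne0$. As $\tau>\sigma$, it follows that $\tilde g$ is $\sigma$-sparse.

Thus $\tilde g-g$ is $2\sigma$-sparse. It vanishes on $U\subseteq(\Delta+1)U$, so it is zero. This means that $h(\bx)=0$ whenever $g(\bx)\ne0$.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $A=\F_r^t$ and let $\Gamma$ be preserved by $x-y+z$. If $|G|$ has at most one prime divisor different from $r$, then $\MCSP(\Gamma,G)\in\comP$.
\end{theorem}

\begin{proof}
Write $G=G_r\times G_q$, where $q\neq r$ is a prime and the factors are an $r$-group and a $q$-group. By Gaussian elimination we find that there is no solution, or parameterize the solutions by an affine map defined on some $\F_r^{n'}$, $n'\le tn$. Let $h$ be the $\F_r$-valued indicator of the $G_r$-component of the global constraint, and let $g$ be the $\F_q$-valued indicator of its $G_q$-component. We regard both as functions on $\F_r^{n'}$.

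By Lemma~\ref{lem:degree}, both are sums of at most $(n+1)^{|G|}$ functions that each depend on at most $t|G|$ linear forms. So $h$ has degree at most $\Delta=rt|G|$, and $g$ is $\sigma$-sparse over $K=\F_q(\zeta)$ for $\sigma=((n+1)|A|)^{|G|}$. Since $\Delta$ is a constant, the set $(\Delta+1)U$ of Lemma~\ref{lem:hitting} can be computed in polynomial time by Lemma~\ref{lem:separating}. It suffices to check the weights of its elements.
\end{proof}

\section{Lower bounds and the classification}\label{sec:hard}

By the sparsification lemma, ETH implies that 3-SAT instances with $m$ clauses cannot be solved in time $2^{o(m)}$ \cite{IPZ}. The following reduction is the one used in \cite{BGG} for Horn-SAT and for $\F_2$, and rests on the polynomials of Barrington, Beigel and Rudich \cite{BBR}. To extend it to all primes $r$, we use a difference of two averages, as in the analysis of clonoids in \cite{Kom}.

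\begin{lemma}\label{lem:hard}
Let $\Gamma$ contain the constants, let $\mathbf S$ be as in Theorem~\ref{thm:factor}, and let $p\ne q$ be primes dividing $|G|$. In case (2), assume that $r\notin\{p,q\}$. Then $\MCSP(\Gamma,G)\notin\comP$, unless ETH fails.
\end{lemma}

\begin{proof}
Preimages of invariant relations of $\mathbf S$ are primitive positive definable from $\Gamma$, and weights on $S$ lift to $A$. So we may work over $S$ with the relation $x\wedge y=z$, respectively $x+y=z$.

Consider a 3-CNF with $m$ clauses, and let $N(\bz)$ be the number of clauses violated by an assignment $\bz$. Let $P$ and $Q$ be the least powers of $p$ and $q$ exceeding $\sqrt m$. Then $N(\bz)=0$ if and only if both $P$ and $Q$ divide $N(\bz)$. By Lucas' theorem, $\sum_{j<P}(-1)^j\binom Nj$ is $1$ modulo $p$ if $P\mid N$, and $0$ modulo $p$ otherwise; similarly for $Q$. Pick $\gamma_p,\gamma_q\in G$ of orders $p$ and $q$. Then $\bz$ is a satisfying assignment if and only if
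\[\sum_{j<P}(-1)^j\binom{N(\bz)}j\gamma_p+\sum_{j<Q}(-1)^j\binom{N(\bz)}j\gamma_q=\gamma_p+\gamma_q .\]
Now $\binom{N(\bz)}j$ counts the $j$-element sets of clauses that are all violated. So the left hand side is a sum of $m^{O(\sqrt m)}$ functions $\psi$ with values in $\langle\gamma_p,\gamma_q\rangle$, each of which depends on $k=O(\sqrt m)$ variables.

In case (1), we expand each $\psi$ into monomials. For each nonconstant monomial we define a variable using $\wedge$, and let it carry the coefficient as its weight at the value $1$.

In case (2), we let a variable over $\F_r^t$ stand for `true' if its first coordinate is nonzero. So $\psi$ becomes a function of the vector $\bz\in\F_r^k$ of first coordinates. Since $r$ is invertible modulo $pq$, we have
\[\psi(\bz)=r^{-k}\sum_{\mathbf a,\bc\in\F_r^k}\bigl(\mathbf 1_{\bc\cdot(\bz-\mathbf a)=0}-\mathbf 1_{\bc\cdot(\bz-\mathbf a)=1}\bigr)\,\psi(\mathbf a).\]
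Indeed, the sum of the brackets over $\bc$ is $r^k$ for $\mathbf a=\bz$, and $0$ otherwise. Each summand depends only on the linear form $\bc\cdot\bz$. For $\bc\neq\mathbf 0$ we define a variable for this form using $+$, and let it carry the summand as its weight.

In both cases we move constant terms to the right hand side. We obtain an equivalent instance of $\MCSP(\Gamma,G)$ in time $2^{O(\sqrt m\log m)}$. A polynomial-time algorithm would therefore contradict ETH.
\end{proof}

We can now complete the classification for three or more primes.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a constraint language that contains the constants, and let $|G|$ have at least three prime divisors. If $\Gamma$ has an SD-chain, then $\MCSP(\Gamma,G)\in\comP$. Otherwise $\MCSP(\Gamma,G)\notin\comP$, unless ETH fails.
\end{theorem}

\begin{proof}
The first part is Theorem~\ref{thm:SD}. For the second, take $\mathbf S$ from Theorem~\ref{thm:factor}. In case (2), two of the prime divisors of $|G|$ differ from $r$. So Lemma~\ref{lem:hard} applies in both cases.
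\end{proof}

\begin{corollary}\label{cor:boolean}
Assume ETH. Let $\Gamma$ be a language on $\{0,1\}$ that contains the constants, and let $G$ be any finite Abelian group. Then $\MCSP(\Gamma,G)\in\comP$ if and only if one of the following holds:
\begin{bracketenumerate}
\item $\Gamma$ has an SD-chain;
\item $\Gamma$ has a WNU polymorphism, and $|G|$ has at most one prime divisor;
\item $\Gamma$ is preserved by $x+y+z$, and $|G|$ has at most one odd prime divisor.
\end{bracketenumerate}
\end{corollary}

\begin{proof}
Sufficiency follows from Theorems~\ref{thm:SD}, \ref{thm:primepower} and~\ref{thm:linear}. Suppose that none of the conditions holds. If $\Gamma$ has no WNU polymorphism, the problem is $\comNP$-hard by Theorem~\ref{thm:CSP}. Otherwise $|G|$ has at least two prime divisors, and Theorem~\ref{thm:factor} applies with $\mathbf S$ isomorphic to the whole polymorphism algebra. In its first case, Lemma~\ref{lem:hard} gives the lower bound. In its second case, all polymorphisms are affine and not all are projections, so $x+y+z$ is among them. Then $|G|$ has two odd prime divisors, and Lemma~\ref{lem:hard} applies again.
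\end{proof}

\section{Discussion}\label{sec:disc}

For languages with constants, Theorems~\ref{thm:primepower} and~\ref{thm:main} leave only the groups whose order has exactly two prime divisors $p,q$. By Theorem~\ref{thm:SD} and Lemma~\ref{lem:hard}, the remaining languages are those without an SD-chain in which every algebra $\mathbf S$ from Theorem~\ref{thm:factor} is of the second kind, with $r\in\{p,q\}$. Theorem~\ref{thm:linear} handles linear equations, but we have no algorithm for this situation in general.

\begin{question}
Let $|G|=p^\alpha q^\beta$, and let $\Gamma$ contain the constants. Suppose that every $\mathbf S$ as in Theorem~\ref{thm:factor} is of the second kind with $r=p$. Is $\MCSP(\Gamma,G)\in\comP$?
\end{question}

For prime powers, we could remove the assumption on constants by spending the global constraint on an endomorphism. This does not combine with Lemma~\ref{lem:hard}, which needs the global constraint for itself. So for other moduli, languages without constants remain to be classified.

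Lastly, the result of \cite{NSZ} and Lemma~\ref{lem:idempotent} suggest a common generalization to optimization problems.

\begin{question}
Does every tractable valued CSP with constants remain tractable under a global constraint modulo a fixed prime power?
\end{question}

\end{document}
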